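# Positive Ricci curvature on G-manifolds with finitely many non-principal orbits: a criterion, and a classification in cohomogeneity at most three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $M$, with principal orbit $F=G/K$ of positive dimension. Unless stated otherwise, there are finitely many non-principal orbits and the cohomogeneity is $d+1\ge2$.

We recall the structure theory from [BW1]. The group $W=N_G(K)/K$ acts freely on $F$. Each non-principal orbit has a tubular neighbourhood $N_i=D_i\times_{L_i}F$. Here $L_i\subset W$ is finite, $\mathrm U(1)$, $N_{\mathrm{SU}(2)}\mathrm U(1)$ or $\mathrm{SU}(2)$. It acts orthogonally on the disc $D_i$ and freely on $\partial D_i$, by the Hopf action if $\ell_i:=\dim L_i>0$.

The complement of the tubes is an $F$-bundle with structure group $W$ over a compact manifold $B$. The boundary components of $B$ are the *links* $P_i=\partial D_i/L_i$. The metric $g_i$ induced on $P_i$ by the unit sphere is Einstein with constant $\kappa_i=d-1+3\ell_i$. By uniqueness of tubular neighbourhoods, $B$ together with these boundary metrics is well defined up to diffeomorphism.

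We write $\mathrm{II}(X,X)=\langle\nabla_X\nu,X\rangle$, where $\nu$ is the outward unit normal.

### Previous results

In cohomogeneity zero and one, an invariant metric with $\mathrm{Ric}>0$ exists if and only if $\pi_1(M)$ is finite [Be, GZ]. This fails in cohomogeneity four [GZ]. In our setting the following is known.

* **Bechtluft-Sachs and Wraith** [BW2]. Suppose that $\pi_1(F)$ is finite, and that $B$ has a metric with $\mathrm{Ric}>0$, boundary metrics $\lambda_i^2g_i$ and $\mathrm{II}>-1/\lambda_i$. Then $M$ has an invariant metric with $\mathrm{Ric}>0$.
* **Wraith** [Wr] verified this condition on $B$ when $B$ is $S^3$ or $S^5$ with discs removed.
* **Searle and Wilhelm** [SW] reached the same conclusion for arbitrary actions. They assume that $\pi_1(F)$ is finite and that some orbital metric on $M/G$ has $\mathrm{Ric}\ge1$. They ask whether finiteness of $\pi_1(M)$ can replace finiteness of $\pi_1(F)$.
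* **Gilkey, Park and Tuschmann** [GPT] had shown that it can for free actions. **Bruè, Naber and Semola** [BNS] treat certain symmetric circle actions with isolated fixed points and orbit space $S^3$.

### New results

Put
$$a_i=\sqrt{1+\frac{3\ell_i}{d-1}}\quad(\ell_i>0),\qquad a_i=1\quad(\ell_i=0).$$
Thus $(d-1)a_i^2=\kappa_i$. We have $a_i>1$ at every singular orbit, and $a_i=2$ for the links $\mathbb{CP}^1$ and $\mathbb{HP}^1$.

For $q\ge0$ and a function $\varphi>0$, the Bakry–Émery tensor is $\mathrm{Ric}_q=\mathrm{Ric}-q\,\varphi^{-1}\mathrm{Hess}\,\varphi$. Call $B$ **$q$-admissible** if it carries a pair $(g,\varphi)$ with $\mathrm{Ric}_q>0$ such that, on each $P_i$, the function $\varphi$ is constant, the induced metric is $\lambda_i^2g_i$, and
$$\mathrm{II}>-\frac{a_i}{\lambda_i},\qquad \operatorname{tr}\mathrm{II}+q\frac{\nu(\varphi)}{\varphi}>-\frac{d\,a_i}{\lambda_i}.\tag{1}$$
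For constant $\varphi$ the second inequality follows from the first. Replacing $\varphi$ by $\varphi^{q/q'}$ shows that $q$-admissible implies $q'$-admissible for $q'>q$.

**Theorem A.**

1. *Suppose that $\pi_1(M)$ or $\pi_1(F)$ is finite, and that $B$ is $q$-admissible for $q=\dim F-b_1(F)$. Then $M$ has an invariant metric with $\mathrm{Ric}>0$.*
2. *If $M$ has an invariant metric with $\mathrm{Ric}>0$, then $B$ is $(\dim F)$-admissible.*

*In particular, if $\pi_1(F)$ is finite, such a metric exists if and only if $B$ is $(\dim F)$-admissible.*

Already for constant $\varphi$, this improves [BW2] in two ways. The bound $-1/\lambda_i$ becomes $-a_i/\lambda_i$. The hypothesis on $\pi_1(F)$ may be replaced by the necessary condition that $\pi_1(M)$ be finite. This also answers the question of Searle and Wilhelm for these actions (see §5).

Suppose that all links have constant curvature. This is automatic in even cohomogeneity and in cohomogeneity three. The cones over $(P_i,a_i^2g_i)$ are then flat, and attaching them to $B$ makes $M/G$ a smooth orbifold.

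**Theorem B.** *If all links have constant curvature, then $B$ is $q$-admissible if and only if the orbifold $M/G$ carries a pair $(g,\varphi)$ with $\mathrm{Ric}_q>0$.*

Thus singular orbits with link $\mathbb{CP}^1$ or $\mathbb{HP}^1$ impose no condition, however many there are.

**Theorem C.** *A closed $G$-manifold of cohomogeneity at most three with finitely many non-principal orbits has an invariant metric with $\mathrm{Ric}>0$ if and only if its fundamental group is finite.*

The main content of Theorem C is in cohomogeneity three. The last theorem shows that these results are sharp in several respects.

**Theorem D.**

1. *For the links $\mathbb{CP}^1$ and $\mathbb{HP}^1$, Theorem A(1) is false if $a_i=2$ is replaced by any larger number, even for $F=\mathrm{SU}(2)$ and constant $\varphi$.*
2. *There is a circle action on a closed simply connected $4$-manifold that preserves no metric with $\mathrm{Ric}>0$. So Theorem C fails in cohomogeneity three if infinitely many non-principal orbits are allowed.*
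3. *There is an $\mathrm{SU}(2)$-action on $S^{12}$, free outside two fixed points, that preserves no metric with $\mathrm{Ric}>0$. For large $n$, the $\mathrm{SU}(n)$-manifold $S^{12}\times_{\mathrm{SU}(2)}\mathrm{SU}(n)$ has an invariant metric with $\mathrm{Ric}>0$, although it satisfies the hypotheses of neither [BW2] nor [SW].*

Part 3 answers Problem 4 of [BW2]. When $b_1(F)>0$ and $d\ge3$, we do not close the gap between the two values of $q$ in Theorem A.

The use of weights goes back to Lott [Lo]. Harmonic connections and perturbed fibre metrics are used for free actions in [GPT]. The main new ingredients are the tubes of §3 and the boundary estimates of §4.

## 2. Tools

**Gluing.** Two manifolds with $\mathrm{Ric}>0$ can be glued along isometric compact boundaries, keeping $\mathrm{Ric}>0$, if the sum of the second fundamental forms is positive definite [P]. The smoothing is an interpolation in the normal distance coordinate, so it preserves $G$-invariance.

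By [RT, Theorem A], the same holds for $\mathrm{Ric}_q>0$, $0<q\le\infty$. Here the weights must agree on the boundary, and the sums of the second fundamental forms and of the weighted mean curvatures $\operatorname{tr}\mathrm{II}+q\nu(\varphi)/\varphi$ must be nonnegative. In both results the data change only near the gluing hypersurface.

**Curvature of bundles.** Consider an $F$-bundle over $(Y,g)$ with structure group $\Lambda\subset W$, and a connection with curvature $\Omega$. Let $H$ be a family of $G\times\Lambda$-invariant metrics on $F$, parametrized by $Y$. Put
$$w=\operatorname{vol}(F,H),\qquad S_X=\tfrac12H^{-1}X(H).$$
Suppose that each $S_X$ is divergence free on $(F,H)$. For $X$ horizontal and $U$ vertical, O'Neill's formulas [B, 9.36] for $g+H$ read
$$\mathrm{Ric}(X,X)=\mathrm{Ric}_g(X,X)-\mathrm{Hess}\log w\,(X,X)-|S_X|^2-\tfrac12\sum_j|\Omega(X,e_j)|_H^2,\tag{2}$$
$$\mathrm{Ric}(U,U)=\mathrm{Ric}_H(U,U)-H\big(w^{-1}\mathrm{div}(wS)U,U\big)+\tfrac12\sum_{i<j}H(\Omega(e_i,e_j),U)^2,\tag{3}$$
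$$\mathrm{Ric}(X,U)=\pm\tfrac12w^{-1}\mathrm{div}(wH\Omega)(X,U).\tag{4}$$
Here $(e_j)$ is an orthonormal frame of $Y$, and $\mathrm{div}$ is the covariant divergence on $Y$. Over a boundary component of $Y$,
$$\mathrm{II}(X+U,X+U)=\mathrm{II}_g(X,X)\pm H(\Omega(\nu,X),U)+\tfrac12\nu(H)(U,U).\tag{5}$$
The signs $\pm$ will not matter. Formula (2) holds for every invariant metric, with $S_X$ the shape operator of the orbit.

**The principal orbit.** Fix a bi-invariant metric $Q$ on $G$. Write $\mathfrak k^\perp=\mathfrak a\oplus\mathfrak s$ orthogonally, where $\mathfrak a=\mathfrak z(\mathfrak g)\cap\mathfrak k^\perp$.

The normal homogeneous metric on $F$, also denoted $Q$, has $\sec\ge0$. Its curvature formula shows that the kernel of $\mathrm{Ric}_Q$ is $\mathfrak a$. Elements of $\mathfrak a$ give parallel, $W$-invariant vector fields. Hence $\dim\mathfrak a=b_1(F)$ by Bochner's theorem, and $\dim\mathfrak s=\dim F-b_1(F)$. Moreover $\mathfrak a$ is a central direct summand of the Lie algebra of $W$.

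## 3. Tubes

In this section we drop the index $i$. For $\ell>0$, write the unit round metric on $\partial D$ as $g_P+g_L$, according to the Hopf fibration.

**Lemma 1.** *For $\ell\in\{1,3\}$ there is a smooth metric $dt^2+h(t)^2g_P+f(t)^2g_L$ on $\mathbb R^{d+\ell+1}$ with $\mathrm{Ric}\ge0$ and $h',f'>0$, such that $h'\to a$ and $f/h\to0$ as $t\to\infty$.*

For $\ell=1$ the metric below is the higher-dimensional Taub–NUT metric of [BB].

*Proof.* The Ricci tensor of such a metric is diagonal. Its radial, horizontal and vertical eigenvalues are
$$R_0=-d\frac{h''}h-\ell\frac{f''}f,$$
$$R_1=-\frac{h''}h+\frac{\kappa-(d-1)h'^2}{h^2}-\ell\frac{f'h'}{fh}-2\ell\frac{f^2}{h^4},$$
$$R_2=-\frac{f''}f+(\ell-1)\frac{1-f'^2}{f^2}-d\frac{f'h'}{fh}+d\frac{f^2}{h^4}.$$

For $0\le x<1$ define
$$y(x)=\sum_{j\ge1}y_jx^j,\qquad y_1=1,\qquad y_{j+1}=\frac{(\ell+1)j+2\ell-1}{(\ell+1)j+\kappa}\,y_j .$$
Comparing coefficients gives
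$$(\ell+1)(1-x)y_x+\big(d-1+(2\ell-1)(1-x)\big)\frac yx=\kappa.\tag{6}$$
So $y$ is increasing and bounded. By (6), $(1-x)y_x$ has a limit as $x\to1$. This limit is zero because $y$ is bounded. Hence $y\to\kappa/(d-1)=a^2$.

Define $h$ and $f$ by
$$x=\frac{h^2}{1+h^2},\qquad h'=\sqrt{y/x},\qquad h(0)=0,\qquad f=\sqrt y .$$
The monotonicity and the limits follow at once. With $h$ as radial coordinate, the metric differs from the Euclidean one by $(x/y-1)\,dh^2+(y-h^2)g_L$. This is a combination of the polynomial tensors $h^2dh^2$ and $h^4g_L$ with coefficients smooth in $h^2$. So the metric is smooth at the origin.

Since $d/dt=2\sqrt y\,(1-x)^{3/2}\,d/dx$, we find
$$f'=(1-x)^{3/2}y_x,\qquad \frac{h''}h=(1-x)^2\Big(\frac yx\Big)_x=\frac{f'h'}{fh}-\frac{f^2}{h^4},\tag{7}$$
$$J:=-\frac{f''}f=(1-x)^2\sum_{j\ge1}j\,m_jx^{j-1},$$
where
$$m_j=(2j+1)y_j-2(j+1)y_{j+1}=\frac{(2d+\ell-1)j+d-\ell+1}{(\ell+1)j+\kappa}\,y_j.$$

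By (7), the equation $R_1=0$ is exactly (6). Next,
$$R_0=(1-x)^2\sum_{j\ge1} j(\ell m_j-d\,y_{j+1})x^{j-1},\qquad \ell m_j-d\,y_{j+1}=\frac{(\ell-1)(d+\ell)(j-1)}{(\ell+1)j+\kappa}\,y_j,$$
so $R_0\ge0$. Finally (7) gives
$$R_2=R_0+(\ell-1)\Big(\frac{1-f'^2}{f^2}-J\Big).$$
This settles $\ell=1$. If $\ell=3$, then $d\ge4$ and
$$\frac{m_{j+1}}{m_j}\le\frac{4j+5}{4j+d+12}\cdot\frac{j+1}j<1 .$$
Therefore $J_x=(1-x)\sum j(j+1)(m_{j+1}-m_j)x^{j-1}<0$. It follows that $1-f'^2=\int_0^tJ\,(f^2)'\,dt\ge Jf^2$, and so $R_2\ge0$. ∎

**Lemma 2.** *Let $0<c<a$. There is $\beta_0>0$ with the following property. Let $\lambda>0$, and let $Q'$ be a bi-invariant metric on $G$. If $\ell>0$, write $Q'|_{\mathfrak l}=\beta^2g_L$ and assume $\beta/\lambda<\beta_0$. Then $N=D\times_LF$ has an invariant metric such that:*

* *the boundary metric is $\lambda^2g_P+Q'$, formed with the Hopf connection (the flat connection if $\ell=0$);*
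* *$\mathrm{II}(X+U,X+U)\ge(c/\lambda)|X|^2$ on the boundary;*
* *it is a $C^\infty$-limit of invariant metrics with $\mathrm{Ric}>0$ and the same boundary metric.*

*Proof.* We first obtain the boundary conditions with $\mathrm{Ric}\ge0$. If $\ell=0$, use the product of a flat disc of radius $T=\lambda$ with $(F,Q')$.

Let $\ell>0$. In Lemma 1 choose $T$ with $f(T)/h(T)=\beta/\lambda$. If $\beta_0$ is small, then $T$ is large and $h'(T)>c$. Rescale so that $h(T)=\lambda$ and $f(T)=\beta$. On $N$ take
$$dt^2+h^2g_P+H_t,\qquad H_t=f(t)^2g_L+Q'|_{\mathfrak l^\perp},\qquad t\le T.$$
This metric is smooth. Indeed, it is the connection metric on the disc bundle $N\to F/L$ whose fibre is the disc of Lemma 1, with base metric and connection induced by $Q'$. The boundary conditions follow from (5) and $f'>0$.

The $L$-orbits in $(F,H_t)$ are the totally geodesic fibres of a Riemannian submersion. So the projection onto $\mathfrak l$ is divergence free, and (2)–(4) apply. Compare them with the same formulas for the metric of Lemma 1, which is the case of fibre $L$. The only additional term is
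$$\mathrm{Ric}_{H_t}(U,U)-\mathrm{Ric}_{f^2g_L}(U_{\mathfrak l},U_{\mathfrak l}).$$
Since $f\le\beta$, the metric $H_t$ is a Cheeger deformation of $Q'$ by $L$, and so has $\sec\ge0$. Thus $\mathrm{Ric}_{H_t}(U,U)\ge\sum R(U,e,e,U)$, summed over an orthonormal basis of $\mathfrak l$. Expand $U=U_{\mathfrak l}+U^\perp$. The cross terms vanish by the Codazzi equation, and the terms in $U^\perp$ are nonnegative. So the additional term is nonnegative, and $\mathrm{Ric}\ge0$ on $N$.

In both cases $\mathrm{Hess}(t^2)\ge0$ and $\Delta(t^2)\ge2$. Multiplying the metric $g_N$ by $e^{-2s(t^2-T^2)}$ preserves the boundary metric. It changes the Ricci tensor by
$$s\big((\dim N-2)\,\mathrm{Hess}(t^2)+\Delta(t^2)\,g_N\big)+O(s^2),$$
which is positive definite for small $s>0$. ∎

## 4. Proof of Theorem A(1)

Note that $q=\dim\mathfrak s$. We assume $\partial B\ne\emptyset$ and treat the closed case at the end.

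### Step 1. Conical ends

Choose $0<c_i<b_i<a_i$ such that (1) still holds with $c_i$ in place of $a_i$. Choose $\tau_i$ and $r_i<\pi\tau_i/2$ such that $k_i(r)=b_i\tau_i\sin(r/\tau_i)$ satisfies $k_i(r_i)=\lambda_i$ and $k_i'(r_i)=c_i$. The metric $dr^2+k_i^2g_i$ on $(0,r_i]\times P_i$ has $\mathrm{Ric}>0$, because $k_i''<0$ and $(d-1)k_i'^2\le\kappa_i$.

Give these pieces the matching constant weights and glue them to $B$. We obtain an open manifold $(Y,g,\varphi)$ of finite volume with $\mathrm{Ric}_q>0$. On its *ends* $\{r\le r_0\}$ the metric is $dr^2+k_i^2g_i$ and $\varphi$ is locally constant.

Put $B_\rho=Y\setminus\{r<\rho\}$. Its outward normal is $\nu=-\partial_r$. For the rest of this section, integrals, the codifferential $\delta$, and $\Delta=-\delta d$ refer to the measure $\varphi^q\,d\mathrm{vol}$.

**Lemma 3.** *Let $\eta$ be a compactly supported smooth $j$-form on $Y$, where $j\in\{1,2\}$. For small $\rho$ there is a smooth $(j-1)$-form $\alpha_\rho$ on $B_\rho$, with zero pullback to $\partial B_\rho$, such that $\delta d\alpha_\rho=\delta\eta$. As $\rho\to0$, the forms $d\alpha_\rho$ converge locally smoothly to a form in the $L^2$-closure of $d\Omega_c^{j-1}(Y)$, and*
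$$\sup_{\partial B_\rho}|d\alpha_\rho|=o\big(\rho^{-(d+1)/2}\big).$$

*Proof.* Let $E_\rho\subset L^2(Y)$ be the closure of $d\Omega_c^{j-1}(\operatorname{int}B_\rho)$. By the Hodge–Morrey decomposition [Sc, Chapter 2], the orthogonal projection of $\eta$ to $E_\rho$ is $d\alpha_\rho$, with $\alpha_\rho$ as stated. The weight changes only lower-order terms in this elliptic theory.

The spaces $E_\rho$ increase as $\rho$ decreases, so the projections converge in $L^2(Y)$. Their differences are closed and coclosed on any fixed compact set, so the convergence is locally smooth.

On $\{\rho\le r\le2\rho\}$ the form $d\alpha_\rho$ is closed and coclosed, and its pullback to $\{r=\rho\}$ vanishes. This is an elliptic boundary condition for $d+\delta$. After scaling the metric by $\rho^{-2}$, these annuli converge smoothly to fixed conical annuli. The local boundary estimate therefore gives
$$\sup_{\partial B_\rho}|d\alpha_\rho|^2\le C\rho^{-d-1}\int_{\rho\le r\le2\rho}|d\alpha_\rho|^2,$$
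with $C$ independent of $\rho$. The integral tends to zero by the $L^2$-convergence. ∎

Identify the regular part $M_{\rm reg}$ with an $F$-bundle over $Y$. Choose a $W$-connection $\theta_0$ that is pulled back from the Hopf or flat connection on each end. If $\mathfrak a=0$, use this connection and skip Steps 2 and 3. Otherwise $\pi_1(F)$ is infinite, so $\pi_1(M)$ is finite.

### Step 2. The connection

Let $\omega_0$ be the $\mathfrak a$-component of the curvature of $\theta_0$. It is a closed $\mathfrak a$-valued $2$-form on $Y$. On an end it is a constant multiple of the Kähler form of $P_i$ if $L_i=\mathrm U(1)$, and zero otherwise. Hence $\chi(r)\omega_0$ is coclosed on the ends for every function $\chi$. Cutting off $\omega_0$ radially therefore gives a compactly supported $\eta$ with $\delta\eta=\delta\omega_0$.

Apply Lemma 3 componentwise, and use the connection $\theta_0-\alpha_\rho$ over $B_\rho$. Its pullback to $\partial B_\rho$ is unchanged, and so is the $\mathfrak s$-component of its curvature. The $\mathfrak a$-component $\omega_\rho=\omega_0-d\alpha_\rho$ satisfies
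$$\delta\omega_\rho=0,\qquad\sup_{\partial B_\rho}|\omega_\rho(\nu,\cdot)|=o\big(\rho^{-(d+1)/2}\big).\tag{8}$$
Let $\omega_*=\lim\omega_\rho$, and write $\omega^\xi=Q(\omega,\xi)$ for $\xi\in\mathfrak a$.

*Claim: $\omega_*^\xi\not\equiv0$ for every $\xi\neq0$.*

Suppose otherwise. Then $\omega_0^\xi$ is an $L^2$-limit of differentials of compactly supported forms. By Poincaré duality it is exact, say $\omega_0^\xi=d\sigma$. If $d=1$, then $\omega_0^\xi$ has compact support, and when $Y$ is orientable its integral vanishes because $Y$ has finite volume. So for $d=1$ we may take $\sigma$ compactly supported.

Consider the $1$-form on $M_{\rm reg}$ that vanishes on $\theta_0$-horizontal vectors and equals $Q(\xi,\cdot)$ on the fibres. Its differential is the pullback of $\pm\omega_0^\xi$. Subtracting the pullback of $\pm\sigma$ gives a closed form. This form is not exact, since it restricts to a nonzero parallel form on $F$.

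If $d\ge2$, the non-principal orbits have codimension at least three, so $\pi_1(M_{\rm reg})=\pi_1(M)$. If $d=1$, then near each exceptional orbit the closed form is induced by $Q(\xi,\cdot)$ on $D_i\times F$, so it extends to $M$. In both cases $b_1(M)>0$. This contradiction proves the claim.

### Step 3. A potential for the flat directions

Define $e_\rho\colon B_\rho\to\mathrm{Sym}^2\mathfrak a^*$ by $e_\rho(\xi,\xi)=\sum_{i<j}\omega_\rho^\xi(e_i,e_j)^2$. Define $e_*$ from $\omega_*$ in the same way. For all small $\rho$ we construct $u\colon B_\rho\to\mathrm{Sym}^2\mathfrak a^*$, constant on each boundary component, with
$$\Delta u<e_\rho\ \text{ on }B_\rho,\qquad \nu(u)\ge c_0\rho^{-d}Q\ \text{ on }\partial B_\rho,\tag{9}$$
where $c_0>0$ is independent of $\rho$.

By the claim, there are a compactly supported function $0\le\zeta\le1$ and a number $s>0$ such that $e=\zeta(e_*-sQ)$ has positive definite integral. For small $\rho$ we have $e\le\zeta e_\rho\le e_\rho$.

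Let $v$ be a function on $Y$ that is radial on the ends, with $v'=-k_i^{-d}$ there. Then $\Delta v$ has compact support, and $\int\Delta v>0$ by the divergence theorem. So $A=\int e\big/\!\int\Delta v$ is positive definite. The function $A\Delta v-e$ has compact support and integral zero. It therefore equals $\delta\eta'$ for a compactly supported $\mathrm{Sym}^2\mathfrak a^*$-valued $1$-form $\eta'$.

Lemma 3 gives functions $\alpha'_\rho$, vanishing on $\partial B_\rho$, with $-\Delta\alpha'_\rho=A\Delta v-e$. Then $u=Av+\alpha'_\rho$ satisfies
$$\Delta u=e\le e_\rho,\qquad \nu(u)=k_i(\rho)^{-d}A+o\big(\rho^{-(d+1)/2}\big).$$
Since $(d+1)/2\le d$, the boundary inequality in (9) follows. To make the interior inequality strict, add a sufficiently small positive multiple of $\psi Q$, where $\Delta\psi=-1$ and $\psi|_{\partial B_\rho}=0$.

### Step 4. The metric over $B_\rho$

Put $\gamma=\min_i(a_i-b_i)/(2b_i)$. By (8) and (9), we can fix $\rho$ so small that along $\partial B_\rho$
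$$\frac\gamma\rho|X|^2-|\omega_\rho^\xi(\nu,X)|+\tfrac12\nu(u)(\xi,\xi)>0\qquad\text{for }(X,\xi)\ne0.\tag{10}$$
Indeed, the geometric mean of the two diagonal coefficients is at least a fixed positive multiple of $\rho^{-(d+1)/2}$.

On the bundle $M_\rho\to B_\rho$ use the connection of Step 2 and the fibre metrics
$$H=\varepsilon^2\big(\varphi^2Q|_{\mathfrak s}+(Q+\varepsilon^2u)|_{\mathfrak a}\big).$$
The splitting $\mathfrak a\oplus\mathfrak s$ is parallel on $F$, and $\mathfrak a$ is spanned by parallel fields. So $S_X$ is parallel and $\mathrm{Ric}_H=\mathrm{Ric}_Q$. Also $w$ is a constant multiple of $\varphi^q(1+O(\varepsilon^2))$.

Write a tangent vector as $V=X+\varepsilon^{-2}\xi+Z$, with $X$ horizontal, $\xi\in\mathfrak a$ and $Z\in\mathfrak s$. Formulas (2)–(4) give
$$\mathrm{Ric}(V,V)=\mathrm{Ric}_q(X,X)\pm\delta\omega_\rho^\xi(X)+\tfrac12(e_\rho-\Delta u)(\xi,\xi)+\mathrm{Ric}_Q(Z,Z)+O(\varepsilon^2)\big(|X|^2+|\xi|_Q^2+|Z|_Q^2\big).$$
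The second term vanishes by (8). By (9), $M_\rho$ has $\mathrm{Ric}>0$ for small $\varepsilon$.

### Step 5. Attaching the tubes

On the $i$-th boundary component, $\varphi$ and $u$ are constant. So $H$ is induced there by the bi-invariant metric
$$Q_i=\varepsilon^2\big(\varphi^2Q|_{\mathfrak a^\perp}+(Q+\varepsilon^2u)|_{\mathfrak a}\big)$$
on $G$. Apply Lemma 2 with $Q'=Q_i$, $\lambda=k_i(\rho)$ and $c=(a_i+b_i)/2$. This is possible for small $\varepsilon$, since $\beta=O(\varepsilon)$. The boundary metrics of $N_i$ and $M_\rho$ then agree under the given identification.

The principal curvatures of $\partial B_\rho$ are $-k_i'(\rho)/k_i(\rho)$, and $(c-k_i'(\rho))/k_i(\rho)\ge\gamma/\rho$. The $\mathfrak s$-component of $\Omega(\nu,\cdot)$ vanishes on $\partial B_\rho$, and so does $\nu(\varphi)$. By (5), the sum of the two second fundamental forms on $V$ is thus at least the left side of (10), minus $O(\varepsilon^2)|X||\xi|_Q$. For small $\varepsilon$ this sum is positive semidefinite.

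Fix such an $\varepsilon$. Multiply the metric of $M_\rho$ by $e^{2s\psi}$, where $\psi$ is invariant with $\psi=0$ and $\nu(\psi)=1$ on the boundary. For small $s>0$ this keeps $\mathrm{Ric}>0$ and makes the sum positive definite. Now replace the tube metrics by sufficiently close Ricci positive metrics from Lemma 2. Perelman's gluing theorem gives an invariant metric with $\mathrm{Ric}>0$ on $M$.

Finally, suppose $\partial B=\emptyset$. Choose a connection whose $\mathfrak a$-curvature $\omega_*$ is harmonic. The argument of the claim shows that the mean $\bar e$ of $e_*$ is positive definite. Solve $\Delta u=e_*-\bar e$ and use the metric of Step 4. ∎

## 5. Proof of Theorem A(2)

Put $w=\varphi^q$. Then $\mathrm{Ric}_q=\mathrm{Ric}-\mathrm{Hess}\log w-q^{-1}(d\log w)^2$, where the weight terms are omitted if $q=0$. We use the standard logarithmic cutoff.

**Lemma 4.** *Suppose that two pairs $(g,\log w)$ on $(0,r_0)\times P$ have $\mathrm{Ric}_q\ge c>0$. Suppose that both differ from the same cone $(dr^2+r^2g_P,\ \ell\log r+C)$ by $O(r^2)$ in the scale-invariant $C^2$-norm. Then there is a pair with $\mathrm{Ric}_q>0$ that equals the second near $r=0$, and equals the first outside an arbitrarily small neighbourhood of $r=0$.*

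*Proof.* Interpolate linearly using a cutoff $\chi(r)$ that equals $1$ near $0$, is supported in $\{r<r_1\}$, and satisfies $|r\chi'|+|r^2\chi''|\le s$. Such cutoffs exist for all $s,r_1>0$.

The tensor $r^2\mathrm{Ric}_q$ is a smooth function of the scale-invariant $2$-jet of the pair. Expand it to first order at the cone. This shows that $\mathrm{Ric}_q$ of the interpolated pair is a convex combination of the two given tensors, up to $O(s)+O(r^2)$. Take $s$ and $r_1$ small. ∎

Let $M$ have an invariant metric with $\mathrm{Ric}\ge c>0$, and put $q=\dim F$. Give $M_{\rm reg}/G$ the quotient metric $g$, and let $w$ be the orbit volume. Since $|S_X|^2\ge(\operatorname{tr}S_X)^2/q=(X\log w)^2/q$, formula (2) gives $\mathrm{Ric}_q\ge c$, as in [Lo].

Let $r$ be the distance to the $i$-th non-principal orbit. In normal exponential coordinates,
$$g=dr^2+r^2\big(g_i+O(r^2)\big),\qquad \log w=\ell_i\log r+C+O(r^2),\tag{11}$$
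where each error is $r^2$ times a term smooth on $[0,r_0)\times P_i$.

To see this, split the tangent space of a distance tube into the directions of the normal sphere and the remaining action fields. The metric has sphere block $r^2(g_{\rm round}+O(r^2))$, mixed block $O(r^2)$, and a last block equal to the metric of the orbit plus $O(r)$. Projecting orthogonally to the $G$-orbits gives the first formula. The Gram determinant of the action fields gives the second, up to a term linear in $r$. That term is given by the mean curvature vector of the non-principal orbit. This vector is fixed by $L_i$, so it vanishes.

The pair $g=dr^2+\sin^2r\,g_i$, $w=e^C\sin^{\ell_i}r$ also satisfies (11). It arises as the quotient of a round sphere by $L_i$, so it has $\mathrm{Ric}_q\ge d+\ell_i$. By Lemma 4 we may assume that our pair equals this model near each tip.

Remove the sets $\{r<\rho\}$ for small $\rho$. Then $\lambda_i=\sin\rho$, and
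$$\mathrm{II}=-\frac{\cos\rho}{\lambda_i},\qquad \operatorname{tr}\mathrm{II}+\nu(\log w)=-\frac{(d+\ell_i)\cos\rho}{\lambda_i}.$$
Since $\ell_i\le d$, we have $(1+\ell_i/d)^2\le1+3\ell_i/d\le a_i^2$. So (1) holds. ∎

**Remark.** The same argument without weights shows that $B$ is $0$-admissible whenever some orbital metric has $\mathrm{Ric}\ge1$ on $M_{\rm reg}/G$. By Theorem A(1), for our actions the theorem of [SW] therefore holds with $\pi_1(M)$ finite in place of $\pi_1(F)$ finite.

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* If $B$ is $q$-admissible, carry out Step 1 with $b_i=a_i$. The attached pieces are then finite quotients of round caps, so we obtain a smooth orbifold pair with $\mathrm{Ric}_q>0$.

Conversely, take such a pair on $M/G$. Each orbifold singularity is a critical point of $\varphi$, since its local group fixes no nonzero vector. Apply Lemma 4 with $\ell=0$, in normal coordinates, at each singularity and at a maximum point of $\varphi$. We may then assume that the metric has curvature $1$ and $\varphi$ is constant near these points.

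Some tips of $M/G$ may be manifold points of the orbifold. Move these into the round region by an isotopy. Now remove balls of small radius $\rho$ about all tips. By uniqueness of tubular neighbourhoods the complement is $B$, with boundary metrics $\lambda_i^2g_i$, where $\lambda_i=a_i\sin\rho$. Moreover $\mathrm{II}=-\cot\rho>-a_i/\lambda_i$ and $\nu(\varphi)=0$. ∎

*Proof of Theorem C.* Necessity is Myers' theorem, and cohomogeneity at most one is covered by [Be, GZ]. Suppose that $\pi_1(M)$ is finite. By Theorems A and B, it suffices to give the orbifold $M/G$ a metric of positive curvature. Since $F$ is connected, $\pi_1(M_{\rm reg})\to\pi_1(B)$ is onto.

*Cohomogeneity two.* The kernel of $\pi_1(M_{\rm reg})\to\pi_1(M)$ is normally generated by the normal circles of the exceptional orbits. These map to the $|L_i|$-th powers of the boundary loops of $B$. So $\pi_1(M)$ surjects onto the orbifold fundamental group of $M/G$, which is therefore finite. By the classification of closed $2$-orbifolds, $M/G$ is spherical, a teardrop or a spindle. The last two have rotationally symmetric metrics of positive curvature.

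*Cohomogeneity three.* Here $\pi_1(M_{\rm reg})=\pi_1(M)$, so $\Gamma=\pi_1(B)$ is finite. Each link is $S^2$ or $\mathbb{RP}^2$. The universal cover of $B$ is compact and orientable, so its boundary consists of spheres. Capping them with balls gives $S^3$, by the Poincaré conjecture. The action of $\Gamma$ extends linearly over the balls, so $M/G=S^3/\Gamma$ as an orbifold. Every smooth finite group action on $S^3$ is smoothly conjugate to an orthogonal action [DL]. Hence $M/G$ is spherical. ∎

## 7. Proof of Theorem D

**(1)** Let $n\in\{3,5\}$. Choose two points of a flat torus $(T^n,g_0)$, and put $\psi(x)=-\sum_z|x-z|^{-2n}$, summed over all their lifts to $\mathbb R^n$. Each summand $\psi_z$ satisfies
$$-(n-2)\,\mathrm{Hess}\,\psi_z-(\Delta\psi_z)\,g_0\ge8n|x-z|^{-2n-2}g_0 .$$
The left side is the first variation of the Ricci tensor under the conformal change $e^{2s\psi_z}g_0$.

At a small distance $r$ from each of the two points, cut off all the other summands. The error is $O(r^{-2})$, so positivity persists, and $\psi$ becomes radial near the two points. Remove two small balls in the radial regions to obtain $B$.

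For small $s>0$ the metric $e^{2s\psi}g_0$ has $\mathrm{Ric}>0$ on $B$. Its boundary spheres are round, of radius $R$ say, with $\mathrm{II}=-(1+O(s))/R$. Since $\mathbb{CP}^1$ and $\mathbb{HP}^1$ have radius $1/2$, we have $\lambda=2R$ and $\mathrm{II}=-(2+O(s))/\lambda$.

This $B$ arises from the fibre connected sum $M$ of $T^n\times\mathrm{SU}(2)$ with the double of $D^4\times_{\mathrm U(1)}\mathrm{SU}(2)$ if $n=3$, or with the double of $D^8$ if $n=5$. As $\pi_1(M)$ surjects onto $\mathbb Z^n$, the manifold $M$ has no metric with $\mathrm{Ric}>0$.

**(2)** We adapt the use of double branched covers by Grove and Wilking [GW]. Let the circle act on $S^4\subset\mathbb C^2\oplus\mathbb R$ with weights $3$ and $5$. The orbit space is $S^3$. The non-free orbits project to an unknotted circle, made of two arcs that join the two fixed points. Over the exterior of this circle the action is a trivial bundle.

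Replace that bundle by $E\times S^1$, where $E$ is the exterior of the sum of two trefoils, matching meridians and longitudes. Call the result $M$. The retained piece retracts onto two spheres meeting in two points. Its fundamental group is $\mathbb Z$, generated by the longitude, and the meridian and the fibre are trivial in it. By van Kampen's theorem, $M$ is simply connected.

Suppose that $M$ has an invariant metric with $\mathrm{Ric}\ge c>0$. The double cover of $M/S^1$ branched over the knot has fundamental group $\mathbb Z_3*\mathbb Z_3$. Its universal cover $\widetilde Z$, with the lifted length metric, is therefore an unbounded proper geodesic space. As in §5, its regular part has $\mathrm{Ric}_1\ge c$.

We claim that a minimizing geodesic between regular points of $\widetilde Z$ stays regular. Otherwise, blow up at the first singular point on it. This gives a line through the vertex of the tangent cone, which is the double branched cover of the quotient of the slice. There are two cases.

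* Over a fixed point, the space of directions has two poles, and the distances from any point to these poles add up to $\pi/2$. So its diameter is $\pi/2$, and there is no such line.
* Over an arc, the tangent cone is the product of $\mathbb R$ with a cone of angle $4\pi/3$ or $4\pi/5$. The only line through the vertex is the axis. The incoming segment then lifts to a horizontal geodesic of $M$ whose final velocity is fixed by the isotropy group. So the whole segment is fixed by that group, contradicting regularity.

This proves the claim. The weighted Myers argument [Q] along these geodesics bounds their length by $\pi\sqrt{3/c}$. Regular points are dense, so $\widetilde Z$ is bounded, a contradiction.

**(3)** Let $\Sigma^9$ be a homotopy sphere with nonzero $\alpha$-invariant [H]. Represent it by a diffeomorphism of $D^8$ that is the identity near the boundary, and extend this by the identity to a diffeomorphism $\sigma$ of $\mathbb{HP}^2$. The Hopf bundle is trivial over the disc, so $\sigma$ lifts equivariantly to $S^{11}$. Glue two copies of $D^{12}\subset\mathbb H^3$ by this lift. The result is a homotopy $12$-sphere, hence $S^{12}$ [KM].

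Here $B=\mathbb{HP}^2\times[0,1]$, with ends parametrized by the identity and by $\sigma$. We show that $B$ is not $3$-admissible; compare [RT, Appendix A].

If it were, Step 1 would give $(Y,g,\varphi)$ with $\mathrm{scal}-3\Delta_g\varphi/\varphi>0$. On an end,
$$\mathrm{scal}=\frac d{k^2}\big(\kappa-(d-1)k'^2-2kk''\big),\qquad \kappa-(d-1)k'^2\ge\kappa-(d-1)b^2>0.$$
The quantity $2kk''$ is the derivative of $k'^2$ with respect to $\log k$. So, moving towards the tip, we can reduce $k'$ slowly to zero while keeping $\mathrm{scal}>0$. The ends become cylinders. Join them by a long cylinder on which the radius and $\varphi$ vary slowly.

This gives a metric on the mapping torus $(\mathbb{HP}^2\times S^1)\#\Sigma$ and a positive function $\varphi$ with $(-3\Delta_g+\mathrm{scal})\varphi>0$. Hence $-3\Delta_g+\mathrm{scal}$ is a positive operator, and so is the conformal Laplacian $-\frac{32}7\Delta_g+\mathrm{scal}$. The mapping torus thus admits positive scalar curvature. But its $\alpha$-invariant is $\alpha(\Sigma)\ne0$, contradicting [H].

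By Theorem A(2), the action on $S^{12}$ preserves no metric with $\mathrm{Ric}>0$. The induced $\mathrm{SU}(n)$-manifolds have the same $B$, which is not $0$-admissible. So they satisfy neither the hypothesis of [BW2] nor, by the remark in §5, that of [SW].

It remains to show that $B$ is $q$-admissible for large $q$. We use [Li, Lemma 3.1]: if $h_0<h_1$ are Ricci positive metrics on a closed manifold, then the cylinder over it has a metric $dt^2+h(t)$ and a potential $\Phi(t)$ with $\mathrm{Ric}+\mathrm{Hess}\,\Phi>0$, whose ends are totally geodesic with metrics $h_0$ and $h_1$. Apply this to $g_P$ and a large multiple of $\sigma^*g_P$.

To each end glue a collar $dt^2+k(t)^2g_P$, with $k'=0$ initially and $k''<0$, and continue $\Phi$ linearly. On the collar, $\mathrm{Ric}+\mathrm{Hess}\,\Phi$ has eigenvalues
$$-d\frac{k''}k\qquad\text{and}\qquad-\frac{k''}k+\frac{\kappa-(d-1)k'^2+\Phi'kk'}{k^2}.$$
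These are positive if $|k'|$ is kept small. On a long collar we can nevertheless let $k$ decrease to an arbitrarily small value $\lambda$. Then (1) holds for $\varphi^q=e^{-\Phi}$. By compactness, $\mathrm{Ric}_q=\mathrm{Ric}+\mathrm{Hess}\,\Phi-q^{-1}d\Phi^2$ is positive for large $q$. Theorem A(1), with $q=n^2-1$, completes the proof. ∎
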